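\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Sharp reverse H\"older inequalities]{Sharp reverse H\"older inequalities on the space of K\"ahler metrics of a Fano variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman has shown that, on a Fano variety, Darvas' distance $d_p$ is dominated by $d_1$, with constants growing exponentially in the sup norm of a twisted Ricci potential. Here the optimal multiplicative constant is determined. It depends only on $p$ and the dimension, and the inequality persists for $p=\infty$ and for the untwisted Ricci potential. It is enough to bound the negative part of the Ricci potential in $L^q$, and the pairs $(p,q)$ for which this works are exactly those of the Sobolev embedding theorem. The proof combines a concentration estimate with a Brunn--Minkowski type inequality for geodesic segments, valid on any compact K\"ahler manifold. Applications are given to Harnack bounds, to destabilizing rays and to the sharp comparison of $d_1$ with the $J$-functional.
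\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reverse H\"older inequalities with optimal constants}

Let $X$ be an $n$-dimensional Fano variety with log terminal singularities. Fix a locally bounded metric on $-K_X$ with positive curvature current $\omega$, and let $dV$ be the corresponding measure on $X$, normalized to have mass one. For a bounded $\omega$-psh function $u$ write $\omega_u=\omega+dd^cu$ and $\MA(u)=\omega_u^n/\int_X\omega^n$. The space of such potentials carries the $L^p$-Finsler distances $d_p$ of Darvas \cite{Da,DG}. They increase with $p$, towards $d_\infty(u,v):=\sup_X|u-v|$.

Given $\gamma\in\,]0,1]$, the \emph{twisted Ricci potential} $\rho_{u,\gamma}$ is defined by
\[
\MA(u)=e^{-\rho_{u,\gamma}}\mu_{\gamma u},\qquad \mu_{\gamma u}:=\frac{e^{-\gamma u}dV}{\int_Xe^{-\gamma u}dV},
\]
provided that $\MA(u)$ is absolutely continuous. Although $d_1$ does not control $d_p$ in general, Berman \cite[Thm 1.1]{Be} proved that, for $p<\infty$ and $\gamma<1$,
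\begin{equation}\label{berman}
d_p(u,0)\le A_p\,e^{2\|\rho_{u,\gamma}\|_\infty}d_1(u,0)+B_p\Big(\frac1\gamma+\frac1{1-\gamma}\Big)e^{\|\rho_{u,\gamma}\|_\infty}.
\end{equation}
His constant $A_p$ grows with $n$, and he raises the question of whether the factor $(1-\gamma)^{-1}$ can be removed.

Our main result gives the optimal constant in front of $d_1$ and the optimal integrability condition on $\rho_{u,\gamma}$. Consider the probability measure $\tau:=ny^{n-1}dy$ on $[0,1]$ and set
\[
A_{n,p}:=\sup_{s\in\R}\frac{\|s-y\|_{L^p(\tau)}}{\|s-y\|_{L^1(\tau)}},\qquad
a_{n,p}:=\frac{\|1-y\|_{L^p(\tau)}}{\|1-y\|_{L^1(\tau)}}=(n+1)\binom{n+p}{n}^{-1/p}.
\]
Thus $a_{n,\infty}=n+1$ and $A_{n,\infty}=(2^{1/(n+1)}-1)^{-1}$. For finite $p$ both constants are bounded independently of $n$, since $\tau$ is log-concave. Call $(p,q)\in[1,\infty]^2$ \emph{admissible} if
\[
\frac1q\le\frac1p+\frac1n,\qquad\text{with }(p,q)\ne(\infty,n)\text{ when }n\ge2.
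\]
These are the pairs for which $W^{1,q}$ embeds in $L^p$ on a ball in $\R^n$. We write $f_\pm=\max(\pm f,0)$.

\begin{thm}\label{main}
Let $(p,q)$ be admissible and $\gamma\in\,]0,1]$. If $u$ is a bounded $\omega$-psh function such that $\|(\rho_{u,\gamma})_-\|_{L^q(\MA(u))}\le R$, then
\begin{equation}\label{main1}
d_p(u,0)\le A_{n,p}\,d_1(u,0)+B/\gamma+C_\omega .
\end{equation}
If moreover $\sup_Xu\le0$, then
\begin{equation}\label{main2}
d_p(u,0)\le a_{n,p}\,d_1(u,0)+B/\gamma .
\end{equation}
Here $B$ depends only on $(n,p,q,R)$ and $C_\omega$ only on $(X,\omega)$. For $q=\infty$ one can take $B=C_ne^R$.

The result is sharp on $X=\mathbb P^n$. Neither $A_{n,p}$ nor $a_{n,p}$ can be lowered, even if $\gamma=1$ and $\rho_{u,1}\equiv0$. If $(p,q)$ is not admissible, then $d_p(u,0)$ can be unbounded while $d_1(u,0)$ and $\|(\rho_{u,\gamma})_-\|_{L^q}$ stay bounded.
\end{thm}

The case $q=\infty$ contains \eqref{berman} and uses only a lower bound on $\rho_{u,\gamma}$. In that case a finite energy potential is automatically bounded, by \cite{EGZ,BBEGZ}. At the other extreme, $q=1$ amounts to a bound on the entropy of $\MA(u)$ relative to $\mu_{\gamma u}$, which suffices for $p\le n/(n-1)$. The constants $A_{n,p}$ and $a_{n,p}$ are also optimal for each fixed $\gamma>n/(n+1)$; see Section \ref{sec:opt}. We do not claim this for smaller fixed $\gamma$, nor do we try to optimize $B$.

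\subsection{Applications to Harnack bounds and destabilizing rays}

The proof also yields the following bounds.

\begin{cor}\label{harnack}
Under the assumptions of Theorem \ref{main}, with $q>n$,
\[
\int_Xu\,\MA(u)\le\inf_Xu+B/\gamma,\qquad B=B(n,q,R).
\]
If $u_t$ is a bounded solution of Aubin's equation $\MA(u_t)=e^{-tu_t}dV$, with $t\in\,]0,1]$, then
\[
-\inf_Xu_t\le n\sup_Xu_t+C_n/t.
\]
\end{cor}

For smooth $X$ and $\Ric\omega_u\ge\gamma\omega_u$, bounds of this type are classical \cite{BM,Ti,Si}. For singular $X$ only a weak $L^p$ version is obtained in \cite[Section 7]{Be}. Guo--Song--Sturm \cite{GSS} have recently shown that singular K\"ahler metrics with Ricci curvature bounded below define RCD spaces, which offers another approach to Aubin's path when $\omega$ is smooth. Harnack bounds along flows, with constants depending on the background data, are proved in \cite{Ru,Kl}. The first inequality above involves no curvature bound, and its constant does not depend on $X$.

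\begin{cor}\label{rays}
Let $u_j$ satisfy the assumptions of Theorem \ref{main} with fixed $q>n$ and $R$, and with $\inf_j\gamma_j>0$. Assume that $d_1(u_j,0)\to\infty$ and that the geodesics of unit $d_1$-speed from $0$ to $u_j$ converge in $d_1$, at each time, to a ray $v_t$. Then every $v_t$ is bounded, and the speeds $\|\dot v\|_p:=d_p(v_1,0)$ satisfy
\[
\|\dot v\|_p\le A_{n,p}\|\dot v\|_1,\qquad p\in[1,\infty].
\]
If $u_j\le0$, the same holds with $a_{n,p}$.
\end{cor}

A subsequence converges in this sense whenever the Mabuchi functional is bounded from above along $u_j$ \cite{DH,Be}. In particular, the corollary applies to Aubin's path on a K-unstable Fano variety.

\subsection{Proof of Theorem \ref{main} via concentration and concavity}

We take $\omega_u$, rather than $\omega$, as the reference current. The first step (Theorem \ref{conc}) shows that \emph{all} $\omega_u$-psh functions are concentrated around a constant, in particular the function $-u$. As in \cite{Be}, the Fano condition enters through Berndtsson's convexity theorem \cite{Bn1}, applied to a convex function of a translated potential. We combine this with the envelope technique of \cite{DGL,GL}. For a fixed background measure, the exponents $nq/(n-q)$ and the threshold $q>n$ are familiar from \cite{Ko,DGL,DZZ}.

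The second step concerns the Duistermaat--Heckman measure $\nu$ of a geodesic segment, whose absolute moments are the numbers $d_p^p$. It is pointed out in \cite[Section 8]{Be} that $\nu$ need not be log-concave. Nevertheless it has a concavity property up to a bounded error.

\begin{thm}\label{concave-intro}
Let $(X,\omega)$ be any compact K\"ahler manifold of dimension $n$. There is a constant $C$ such that, for every K\"ahler potential $u$, the Duistermaat--Heckman measure of the geodesic from $0$ to $u$ is of the form $Q_*\tau$, where $Q$ is within uniform distance $C$ of a concave non-increasing function on $[0,1]$.
\end{thm}

For test configurations and rays such concavity holds without error and has been used to compare norms \cite{BHJ,Zh,DGS}. Our proof for segments is modelled on the proof of log-concavity of volume in \cite{DDL1}. It uses a Ko\l odziej type iteration \cite{Ko} with auxiliary Monge--Amp\`ere equations, as in \cite{GPT}. The sharp constants then come from Berwald's inequality \cite{Bw} and from a two-sided variant of it. The log-concave analogue of that variant is due to Murawski \cite{Mu}.

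Theorem \ref{concave-intro} has a further consequence. Let $E$ be the Monge--Amp\`ere energy and $J(u)=\int_Xu\,\MA(0)-E(u)$.

\begin{cor}\label{J}
On any compact K\"ahler manifold $(X,\omega)$ there is a constant $C$ such that all K\"ahler potentials with $E(u)=0$ satisfy
\[
d_1(u,0)\ge\frac{2}{n+1}\Big(\frac n{n+1}\Big)^nJ(u)-C.
\]
\end{cor}

Darvas--George--Smith \cite{DGS} proved this optimal bound for toric potentials and for rays. The general case is listed as conjectural in \cite{Da2}.

\section{Preliminaries}

The symbol $C_n$ denotes constants depending only on $n$, which may vary between occurrences.

\subsection{The space of potentials}\label{sec:pot}

Let $X$ be a compact connected K\"ahler manifold with a K\"ahler class, or a normal projective variety with an ample class. In the second case we work on a resolution. Let $\theta=\theta_0+dd^cv_0$ be a positive current in the class, with $\theta_0$ a K\"ahler form and $v_0$ bounded. A function $\varphi$ is \emph{$\theta$-psh} if $\varphi+v_0$ is $\theta_0$-psh. Let $\MA(\varphi)$ be the non-pluripolar measure $\theta_\varphi^n/\int\theta^n$, set
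\[
m:=\MA(0),
\]
and let $\mathcal E(\theta)$ be the class of $\varphi$ for which $\MA(\varphi)$ has mass one. If $v$ is bounded and $\theta$-psh, then $\varphi\mapsto\varphi-v$ identifies $\theta$-psh and $\theta_v$-psh functions, and it preserves $\MA$ and $d_p$.

We use the following standard facts \cite{BEGZ,DDL2}, where $a,b\in\mathcal E(\theta)$.

\begin{enumerate}
\item[(F1)] $\MA(\max(a,b))\ge1_{\{a\ge b\}}\MA(a)+1_{\{a<b\}}\MA(b)$. In particular, if $a\le b$, then $\MA(a)\le\MA(b)$ on $\{a=b\}$. Moreover, $\MA$ is continuous along increasing sequences in $\mathcal E(\theta)$.
\item[(F2)] $\MA(b)(a<b)\le\MA(a)(a<b)$. If $a$ is bounded and $\MA(a)(a<b)=0$, then $a\ge b$.
\item[(F3)] $\mathcal E(\theta)$ is convex and $\MA((1-\lambda)a+\lambda b)\ge\lambda^n\MA(b)$ for $\lambda\in[0,1]$. If $\MA(a)\ge s^n\sigma$ and $\MA(b)\ge t^n\sigma$ for a measure $\sigma$ and $s,t\ge0$, then $\MA((1-\lambda)a+\lambda b)\ge((1-\lambda)s+\lambda t)^n\sigma$.
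\item[(F4)] Every non-pluripolar probability measure equals $\MA(a)$ for some $a\in\mathcal E(\theta)$.
\item[(F5)] For $f$ bounded and quasi-continuous, let $P(f)$ be the largest $\theta$-psh function that is $\le f$ outside a pluripolar set. Then $P(f)$ is bounded and $\MA(P(f))$ is carried by $\{P(f)=f\}$.
\end{enumerate}

For bounded $a,b$ the energy $E$, normalized by $E(0)=0$, satisfies \cite{Da,DG,DL}
\begin{equation}\label{energy}
E(a)-E(b)\le\int(a-b)\MA(b),\qquad d_1(a,b)=E(a)+E(b)-2E(P(\min(a,b))).
\end{equation}

\subsection{Duistermaat--Heckman measures}

For bounded $\theta$-psh functions $a,b$ there is a unique compactly supported probability measure $\nu$ on $\R$ such that
\begin{equation}\label{DH}
d_p(a,b-x)^p=\int_\R|y-x|^p\,d\nu(y)\qquad(x\in\R,\ 1\le p<\infty).
\end{equation}
We call it the \emph{DH measure} of $(a,b)$. For K\"ahler potentials on a manifold, $\nu$ is the push-forward of $\MA(a)$ under the initial velocity of the geodesic from $a$ to $b$ \cite{Bn2,Da}. In general, $d_p$ is obtained from this case by limits along uniformly bounded approximations \cite{DG,DL}, and any weak limit of the corresponding measures satisfies \eqref{DH}. Uniqueness follows from the case $p=1$. Exchanging $a$ and $b$ reflects $\nu$ in the origin.

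\begin{lem}\label{dh}
Let $\varphi$ be bounded and $\theta$-psh, let $\nu$ be the DH measure of $(0,\varphi)$, and set $\psi_x:=P(\min(0,\varphi-x))$.
\begin{enumerate}
\item[(a)] $\nu(]-\infty,x[)\le\MA(\psi_x)(\varphi<x)$.
\item[(b)] $\nu(]x,\infty[)$ is at most $\MA(\psi_x)(\psi_x=0)$, and also at most $m(\varphi>x)$.
\item[(c)] If $w\in\mathcal E(\theta)$ and $w\le\varphi-x$, then $\nu([x,\infty[)\ge\MA(w)(w\ge0)$.
\item[(d)] $\nu$ has mean $E(\varphi)$, and the convex hull of its support is $[\inf\varphi,\sup\varphi]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{energy} and \eqref{DH},
\[
e(x):=E(\psi_x)=\tfrac12\Big(E(\varphi)-x-\int|y-x|\,d\nu\Big).
\]
Hence $e'(x-)=-\nu(]-\infty,x[)$ and $e'(x+)=-\nu(]-\infty,x])$. With $f_x=\min(0,\varphi-x)$, the inequality in \eqref{energy} and (F5) give
\[
e(x')-e(x)\le\int(f_{x'}-f_x)\MA(\psi_x).
\]
Letting $x'\uparrow x$ gives (a). Letting $x'\downarrow x$ gives $\nu(]x,\infty[)\le\MA(\psi_x)(\varphi>x)$. On $\{\varphi>x\}$ the measure $\MA(\psi_x)$ is carried by $\{\psi_x=0\}$, where it is at most $m$ by (F1). This proves (b).

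For (c), the restriction of $\MA(\psi_x)$ to $\{\varphi<x\}$ is carried by $\{\psi_x=\varphi-x<0\}$. For $0<\epsilon<1$ this set lies in $S:=\{w<(1-\epsilon)\psi_x\}\subset\{w<0\}$. By (F3) and (F2),
\[
(1-\epsilon)^n\MA(\psi_x)(\varphi<x)\le\MA((1-\epsilon)\psi_x)(S)\le\MA(w)(w<0).
\]
Now let $\epsilon\to0$ and use (a).

The mean is $E(\varphi)$ because $e(x)=0$ for $x\ll0$. By (b), $\nu$ has no mass above $\sup\varphi$. If $x<x'<\sup\varphi$, then $m(\varphi>x')>0$ by (F2). Applying (c) to $w=\lambda\varphi+(1-\lambda)\inf\varphi-x$, with $\lambda<1$ close to $1$, gives $\nu([x,\infty[)>0$. The lower endpoint follows by exchanging $0$ and $\varphi$.
\end{proof}

In particular $d_\infty(0,\varphi)=\|y\|_{L^\infty(\nu)}$. By (b) and (d),
\begin{equation}\label{upper}
d_p(0,\varphi)\le\|\varphi\|_{L^p(m)}\qquad\text{if }\varphi\ge0.
\end{equation}

\subsection{The Fano setup}\label{sec:fano}

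Let $X$ be a log terminal Fano variety. A \emph{Fano triple} $(\theta,\mu,\gamma)$ consists of a current $\theta\in c_1(X)$ as above, a number $\gamma>0$, and the probability measure $\mu$ of a locally bounded metric on $-K_X$ whose curvature $\Ric\mu$ satisfies $\Ric\mu\ge\gamma\theta$. We assume that $m=e^{-\rho}\mu$ and call $\rho$ the Ricci potential of the triple. The main example is $(\omega_u,\mu_{\gamma u},\gamma)$, for which $\Ric\mu_{\gamma u}=\gamma\omega_u+(1-\gamma)\omega$ and $\rho=\rho_{u,\gamma}$.

Suppose that $\varphi_{\operatorname{Re}s}(x)$ is locally bounded and $\theta$-psh on $X\times\C$. Adding $\gamma\varphi_s$ to the metric defining $\mu$ gives a positively curved metric on $X\times\C$. By Berndtsson's theorem \cite{Bn1}, in the singular form of \cite[Thm 11.1]{BBEGZ},
\begin{equation}\label{prekopa}
s\mapsto-\log\int_Xe^{-\gamma\varphi_s}d\mu\quad\text{is convex on }\R.
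\end{equation}

\section{Concentration}

For a bounded $\theta$-psh function $\varphi$ consider the quantiles
\[
s_k:=\sup\{s:\ m(\varphi\ge s)\ge2^{-k}\},\qquad M(\varphi):=s_{n+1}.
\]
They satisfy $m(\varphi>s_k)\le2^{-k}\le m(\varphi\ge s_k)$, and $s_k\uparrow\sup\varphi$ by (F2).

\begin{thm}\label{conc}
Let $(\theta,\mu,\gamma)$ be a Fano triple with $\|\rho_-\|_{L^q(m)}\le R$, and let $(p,q)$ be admissible. There is $B=B(n,p,q,R)\ge1$, equal to $C_ne^R$ if $q=\infty$, such that for every bounded $\theta$-psh function $\varphi$, with $M=M(\varphi)$:
\begin{enumerate}
\item[(i)] $\|(\varphi-M)_+\|_{L^p(m)}\le B/\gamma$. For $p=\infty$ this says $\sup\varphi\le M+B/\gamma$.
\item[(ii)] $\mu(|\varphi-M|\ge t)\le2e^{-\gamma t/B}$ for $t\ge0$.
\item[(iii)] $M\le\int\varphi\,dm+3(1+R)B/\gamma$.
\end{enumerate}
\end{thm}

\subsection{Preparations for the proof of Theorem \ref{conc}}

\begin{lem}\label{decay}
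If $\psi\le0$ is bounded and $\theta$-psh, then for $t\ge0$
\[
\mu(\psi\le-t)\le\exp\big(-\gamma t\,\mu(\psi=0)\big).
\]
\end{lem}

\begin{proof}
By \eqref{prekopa}, $F(s):=-\log\int e^{-\gamma\max(\psi+s,0)}d\mu$ is convex. We have $F(0)=0$, and $e^{-F(s)}\le1-(1-e^{-\gamma s})\mu(\psi=0)$ for $s\ge0$. Hence $F'(0+)\ge\gamma\mu(\psi=0)$, so that $F(t)\ge\gamma t\mu(\psi=0)$. Finally, $\mu(\psi\le-t)\le e^{-F(t)}$.
\end{proof}

The next lemma produces functions $\psi$ with large zero sets.

\begin{lem}\label{contact}
Let $\varphi$ be bounded and $\theta$-psh, and let $c>0$. Then $\psi:=P(\min(0,\varphi/2))$ and $\eta:=P(-c\varphi_+)$ satisfy
\[
m(\psi=0)\ge2^{-n}m(\varphi\ge0),\qquad m(\eta=0)\ge1-(1+c)^nm(\varphi>0).
\]
\end{lem}

\begin{proof}
By (F5) and (F1), $1\le m(\psi=0)+\MA(\varphi/2)(\varphi<0)$. Since $\MA(\varphi/2)\ge2^{-n}m$, the first inequality follows.

The measure $\MA(\eta)$ is carried by the union of $\{\eta=0\}$ and $D:=\{\eta=-c\varphi<0\}$. On the first set it is at most $m$. The $\theta$-psh function $w=(\eta+c\varphi)/(1+c)$ is non-positive and vanishes on $D$. So on $D$ we have $\MA(\eta)\le(1+c)^n\MA(w)\le(1+c)^nm$, by (F3) and (F1). Since $D\subset\{\varphi>0\}$, the second inequality follows.
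\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{conc}}

For $k\ge0$ let $r_k$ be the least $r\ge0$ with $m(\rho_->r)\le2^{-n-k-2}$. When $q=\infty$, take $r_k=R$ instead. Then $r_0\le r_n\le2^{2n+2}R$, and $\sum_k2^{-k}r_k^q\le C_nR^q$ if $q<\infty$. Since $\mu\ge e^{-r}m$ on $\{\rho_-\le r\}$, every Borel set $S$ satisfies
\begin{align*}
m(S)\ge2^{-n-k-1}&\ \Longrightarrow\ \mu(S)\ge2^{-n-k-2}e^{-r_k},\\
m(S)\ge1/2&\ \Longrightarrow\ \mu(S)\ge e^{-r_0}/4.
\end{align*}

Apply the first part of Lemma \ref{contact} to $\varphi-s_{k+1}$, and then Lemma \ref{decay}. This gives
\begin{equation}\label{low}
\mu(\varphi\le s_{k+1}-t)\le\exp\big(-2^{-n-k-3}e^{-r_k}\gamma t\big).
\end{equation}
For $k\ge n+1$, apply the second part to $\varphi-s_k$ with $(1+c)^n=2^{k-1}$. Then $m(\eta=0)\ge1/2$ and $c\ge2^{k/n-2}$, so Lemma \ref{decay} gives
\begin{equation}\label{up}
\mu(\varphi\ge s_k+t)\le\exp\big(-2^{k/n-4}e^{-r_0}\gamma t\big).
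\end{equation}
Taking $k=n$ in \eqref{low} and $k=n+1$ in \eqref{up} proves (ii) for any $B\ge2^{2n+3}e^{r_n}$.

Now take $k\ge n+1$ and $t=(s_{k+1}-s_k)/2$. The sets in \eqref{low} and \eqref{up} then cover $X$. Thus
\[
1\le e^{-\epsilon T}+e^{-T},\qquad T:=2^{k/n-4}e^{-r_0}\gamma t,\quad\epsilon:=2^{1-n-k-k/n}e^{r_0-r_k}\le1.
\]
If $T\ge1$, this forces $e^{-T}\ge1-e^{-\epsilon}\ge\epsilon/2$. So in all cases $T\le b_k:=3k+r_k-r_0$, that is,
\begin{equation}\label{step}
s_{k+1}-s_k\le32\,\gamma^{-1}e^{r_0}\,2^{-k/n}b_k\qquad(k\ge n+1).
\end{equation}

The sequence $(2^{-k/q}b_k)$ is bounded in $\ell^q$ in terms of $(n,q,R)$. Set $\kappa=1/p+1/n-1/q\ge0$ and
\[
\beta_k:=2^{-k/p-k/n}b_k=2^{-k\kappa}\,2^{-k/q}b_k.
\]
If $\kappa>0$, or if $q=1$, then $\beta$ is bounded in $\ell^1$. In the remaining admissible cases $q<p<\infty$, and $\beta$ is bounded in $\ell^q\subset\ell^p$.

For $p=\infty$, (i) follows by summing \eqref{step}. When $q=\infty$ we have $b_k=3k$, so this gives $B=C_ne^R$ for all $p$. For $p<\infty$, the set $\{s_k<\varphi\le s_{k+1}\}$ has $m$-measure at most $2^{-k}$. Therefore
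\[
\|(\varphi-M)_+\|_{L^p(m)}\le\big\|2^{-k/p}(s_{k+1}-M)\big\|_{\ell^p}\le\frac{32e^{r_0}}\gamma\Big\|\sum_{j=n+1}^k2^{-(k-j)/p}\beta_j\Big\|_{\ell^p},
\]
where $k$ ranges over $k\ge n+1$. Young's convolution inequality now gives (i).

Finally, let $f=\gamma(M-\varphi)_+/2B$. By (ii), $\int e^fd\mu\le3$. Jensen's inequality gives $\int(f+\rho)\,dm\le\log\int e^fd\mu$. Hence $\int f\,dm\le R+\log3$, which proves (iii). \qed

\section{Concavity up to a bounded error}

In this section $(X,\theta)$ is as in Section \ref{sec:pot}; no Fano condition is imposed. Let $L(\theta)$ be the infimum of all $L>0$ for which some non-pluripolar probability measure $\sigma_0$ satisfies
\begin{equation}\label{L}
\sigma_0(\eta\le\sup\eta-t)\le2e^{-t/L}\qquad\text{for all $\theta$-psh $\eta$ and all }t\ge0.
\end{equation}
By truncation it is enough to test bounded $\eta$. The uniform integrability theorem of \cite{Ti} shows that $L(\theta)<\infty$. For a Fano triple with $(\infty,q)$ admissible, parts (i) and (ii) of Theorem \ref{conc} give
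\[
\mu(\eta\le\sup\eta-t)\le\min(1,2e^{1-\gamma t/B})\le2e^{-\gamma t/3B},
\]
and hence
\begin{equation}\label{Lfano}
L(\theta)\le3B/\gamma.
\end{equation}

If $\nu$ is a DH measure, define its \emph{profile} by
\[
Q(y):=\sup\{x:\ \nu(]x,\infty[)>y^n\},\qquad y\in[0,1[.
\]
It is bounded and non-increasing, and $Q_*\tau=\nu$. The following is a more precise form of Theorem \ref{concave-intro}.

\begin{thm}\label{concave}
Let $\varphi$ be bounded and $\theta$-psh, and let $Q$ be the profile of the DH measure of $(0,\varphi)$. There is a continuous, concave, non-increasing function $\Phi$ on $[0,1]$ such that
\[
Q\le\Phi\le Q+C_nL(\theta).
\]
\end{thm}

\subsection{Preparations for the proof of Theorem \ref{concave}}

Fix a bounded $\theta$-psh function $\psi\le0$ and a number $h$ with
\[
0<h<\MA(\psi)(\psi=0).
\]
We show that mass $h$ can be moved from $\{\psi=0\}$ to a prescribed measure at bounded cost.

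\begin{lem}\label{move}
For every non-pluripolar probability measure $\sigma$ there is $\eta\in\mathcal E(\theta)$ with $\sup\eta=0$, $\eta\le\psi$ and $\MA(\eta)\ge h\sigma$.
\end{lem}

\begin{proof}
Choose $\lambda>1$ so close to $1$ that $h':=1-\lambda\MA(\psi)(\psi<0)\ge h$. By (F4), solve
\[
\MA(\eta)=\lambda1_{\{\psi<0\}}\MA(\psi)+h'\sigma,\qquad\sup\eta=0.
\]
The set $S=\{\psi<\eta\}$ lies in $\{\psi<0\}$. So (F2) gives $\lambda\MA(\psi)(S)\le\MA(\eta)(S)\le\MA(\psi)(S)$. Thus $\MA(\psi)(S)=0$, and $\eta\le\psi$ by (F2).
\end{proof}

\begin{lem}\label{spread}
Let $\sigma$ be a non-pluripolar probability measure such that $\sigma(\eta\le-t)\le4e^{-t/L}$ whenever $\eta$ is $\theta$-psh with $\sup\eta=0$ and $t\ge0$. Then there is $w\in\mathcal E(\theta)$ with
\[
w\le\psi,\qquad\MA(w)\ge h\sigma,\qquad w\ge\psi-C_nL\quad\sigma\text{-a.e.}
\]
\end{lem}

\begin{proof}
The family of $w\in\mathcal E(\theta)$ with the first two properties is non-empty by Lemma \ref{move}. It is stable under maxima and increasing limits by (F1). By Choquet's lemma it has a largest element $w$.

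For $s\ge0$ put $\Omega_s=\{w<\psi-s\}$ and $f(s)=\sigma(\Omega_s)$. Suppose that $f(s)>0$ and set $r=f(s)^{1/n}$. Let $\eta$ be given by Lemma \ref{move} for the measure $1_{\Omega_s}\sigma/f(s)$, and put
\[
v:=(1-r)\psi+r\eta-s\le\psi-s.
\]
Then $\{w<v\}\subset\Omega_s$, and $\MA(v)\ge r^n\MA(\eta)\ge h1_{\Omega_s}\sigma$. By (F1), $\max(w,v)$ belongs to the family, so $v\le w$. Since $\psi\le0$, this gives $\psi-w\le s-r\eta$. Consequently
\[
f(s+t)\le\sigma(\eta<-t/r)\le4\exp\big(-t/(Lf(s)^{1/n})\big).
\]
Thus $f(s)\le2^{-k}$ implies $f(s+t_k)\le2^{-k-1}$, where $t_k=L(k+3)2^{-k/n}$. Since $f(0)\le1$, we conclude that $f$ vanishes at $\sum_{k\ge0}t_k=C_nL$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{concave}}

Fix $L$ and $\sigma_0$ as in \eqref{L}. Let $y_0,y_1\in[0,1[$ and $x_i<Q(y_i)$. Choose $h_i$ with $y_i^n<h_i<\nu(]x_i,\infty[)$. By Lemma \ref{dh}(b), the pairs $(\psi_{x_i},h_i)$ are as in the previous subsection. In particular $\sup\psi_{x_i}=0$.

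The set where both $\psi_{x_0}$ and $\psi_{x_1}$ exceed $-3L$ has $\sigma_0$-measure at least $1-4e^{-3}>1/2$. Let $\sigma$ be the normalized restriction of $\sigma_0$ to this set. Lemma \ref{spread} yields $w_i\in\mathcal E(\theta)$ with
\[
w_i\le\varphi-x_i,\qquad\MA(w_i)\ge h_i\sigma,\qquad w_i\ge-K\quad\sigma\text{-a.e.},
\]
where $K=C_nL$.

Let $\lambda\in[0,1]$, and let $x_\lambda$, $y_\lambda$, $w_\lambda$ denote the corresponding convex combinations. Then $w_\lambda+K\le\varphi-(x_\lambda-K)$. By Lemma \ref{dh}(c) and (F3),
\[
\nu([x_\lambda-K,\infty[)\ge\MA(w_\lambda)(w_\lambda\ge-K)\ge\big((1-\lambda)h_0^{1/n}+\lambda h_1^{1/n}\big)^n>y_\lambda^n.
\]
Letting $x_i\uparrow Q(y_i)$, we obtain
\[
Q(y_\lambda)\ge(1-\lambda)Q(y_0)+\lambda Q(y_1)-K.
\]
In one variable, the least concave majorant $\Phi$ of $Q$ is the supremum of such two-point combinations. Hence $Q\le\Phi\le Q+K$. The function $\Phi$ is maximal at $0$, so it is non-increasing and extends continuously to $[0,1]$. Finally, let $L\downarrow L(\theta)$. \qed

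\section{Reverse H\"older inequalities}

\subsection{Two inequalities on the real line}

Berwald's inequality \cite{Bw}, applied to $\Phi(|x|)$ on the unit ball of $\R^n$, says that
\begin{equation}\label{berwald}
\|\Phi\|_{L^p(\tau)}\le a_{n,p}\|\Phi\|_{L^1(\tau)}
\end{equation}
for every concave non-increasing $\Phi\ge0$ on $[0,1]$. We also need a version for functions that change sign.

\begin{lem}\label{twosided}
Let $F(s)$ be continuous and non-increasing on $[0,1]$, concave as a function of $s^{1/n}$ and convex as a function of $(1-s)^{1/n}$. Then $\|F\|_{L^p(ds)}\le A_{n,p}\|F\|_{L^1(ds)}$ for $p\in[1,\infty]$.
\end{lem}

\begin{proof}
It is enough to treat $p<\infty$. The hypotheses are invariant under $F(s)\mapsto-F(1-s)$. So if $F$ has constant sign, \eqref{berwald} applies.

Assume that $F$ changes sign. The two hypotheses then force $F$ to be strictly decreasing. View $F$ as a random variable on $([0,1],ds)$, and set
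\[
G_1(t)=\Pr(F>t)^{1/n},\quad G_2(t)=\Pr(F<-t)^{1/n},\quad e_1=\max F,\quad e_2=-\min F.
\]
Each $G_i$ is concave on $]-\infty,e_i]$. For $t\ge0$ and either $i$,
\[
\Pr(|F|>t)=G_1(t)^n+G_2(t)^n,\qquad\Pr(|F|\le t)=G_i(-t)^n-G_i(t)^n.
\]

Fix $t_0$ with $0<t_0<e:=\max(e_1,e_2)$. Let $\ell_i(t)=c_i(1-t/b_i)$ be the affine function agreeing with $G_i$ at $0$ and at $\min(t_0,e_i)$. Then $b_i\ge e_i$. By concavity, $(\ell_i)_+\le G_i$ on $[0,t_0]$, and $(\ell_i)_+\ge G_i$ elsewhere. Put $b=\max(b_1,b_2)>t_0$; by symmetry we may assume $b=b_1$.

The function $N=((\ell_1)_+^n+(\ell_2)_+^n)^{1/n}$ is convex and vanishes on $[b,\infty[$. Let $\ell(t)=c(1-t/b)$ agree with $N$ at $t_0$. Then $c\ge c_1$, $\ell\le N$ on $[0,t_0]$, and $\ell_+\ge N$ on $[t_0,\infty[$. Consider $Z=b(1-y/c)$, with $y$ distributed according to $\tau$, so that $\Pr(Z>t)=\min(1,\ell(t)_+)^n$. We claim that
\begin{equation}\label{cross}
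\Pr(|Z|>t)-\Pr(|F|>t)\quad\text{is}\quad\begin{cases}\le0&\text{for }0\le t\le t_0,\\ \ge0&\text{for }t>t_0.\end{cases}
\end{equation}
For $t>t_0$ we have $\Pr(Z>t)\ge N(t)^n\ge\Pr(|F|>t)$. For $t\le t_0$ with $\ell(-t)>1$ we have $\Pr(|Z|>t)\le\ell(t)^n\le N(t)^n\le\Pr(|F|>t)$. For $t\le t_0$ with $\ell(-t)\le1$,
\[
\Pr(|Z|\le t)=(c/c_1)^n\big(\ell_1(-t)^n-\ell_1(t)^n\big)\ge G_1(-t)^n-G_1(t)^n=\Pr(|F|\le t).
\]
This proves the claim.

Set $D(t_0)=\|Z\|_1-\|F\|_1$. Integrating \eqref{cross} against $p(t^{p-1}-t_0^{p-1})\,dt$ and using the definition of $A_{n,p}$ gives
\[
\|F\|_p^p\le\|Z\|_p^p-pt_0^{p-1}D\le A_{n,p}^p(\|F\|_1+D)^p-pt_0^{p-1}D.
\]
It remains to choose $t_0$ with $|D|$ arbitrarily small. The function $D$ is continuous on $]0,e[$. By \eqref{cross},
\[
-t_0\le D(t_0)\le\|Z\|_\infty\Pr(|F|>t_0).
\]
As $t_0\to e$, the number $b$ stays bounded and $c\ge\min_iG_i(0)>0$, so the right-hand side tends to $0$. Hence $D$ either has a zero or tends to $0$ at one of the endpoints.
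\end{proof}

\begin{prop}\label{general}
Let $(X,\theta)$ be as in Section \ref{sec:pot}, let $\varphi$ be bounded and $\theta$-psh, and let $p\in[1,\infty]$. Then
\[
d_p(0,\varphi)\le A_{n,p}d_1(0,\varphi)+C_n\big(L(\theta)+L(\theta_\varphi)\big).
\]
If $\varphi\ge0$, then $d_p(0,\varphi)\le a_{n,p}d_1(0,\varphi)+C_nL(\theta)$.
\end{prop}

\begin{proof}
We have $d_p(0,\varphi)=\|Q\|_{L^p(\tau)}$. If $\varphi\ge0$, then $Q\ge0$, so the second inequality follows from Theorem \ref{concave} and \eqref{berwald}.

In general, put $F_0(s)=Q(s^{1/n})$ and $K=C_n(L(\theta)+L(\theta_\varphi))$. Apply Theorem \ref{concave} to both $(0,\varphi)$ and $(\varphi,0)$. This gives continuous non-increasing functions $F_1,F_2$ on $[0,1]$ with
\[
F_0-K\le F_2\le F_0\le F_1\le F_0+K\quad\text{a.e.},
\]
where $F_1$ is concave in $s^{1/n}$ and $F_2$ is convex in $z:=(1-s)^{1/n}$. Let $F$ be the least majorant of $F_2$ that is concave in $s^{1/n}$. It is continuous and non-increasing, and $F_2\le F\le F_1$.

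The function $F$ is also convex in $z$. Near a point where $F>F_2$ it has the form $\alpha-\beta(1-z^n)^{1/n}$ with $\beta\ge0$, which is convex. At a point where $F=F_2$, a supporting line of $F_2$ also supports $F$. So $F$ has a local supporting line at every interior point. Now apply Lemma \ref{twosided} to $F$ and use $|F-F_0|\le K$.
\end{proof}

\subsection{Proof of the inequalities in Theorem \ref{main}}

Consider the Fano triple $(\theta,\mu,\gamma)=(\omega_u,\mu_{\gamma u},\gamma)$ and the $\theta$-psh function $\varphi=-u$. Then $\theta_\varphi=\omega$, and the distance to be estimated is $d_p(0,\varphi)$. If $(\infty,q)$ is admissible, both inequalities follow from Proposition \ref{general} and \eqref{Lfano}, with $C_\omega=C_nL(\omega)$. This covers $q>n$ and gives the stated constant for $q=\infty$.

For the remaining pairs we first move the reference current. Below, $K$ denotes varying constants of the form $B(n,p,q,R)/\gamma$.

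\begin{lem}\label{smooth}
There is a bounded $\theta$-psh function $v\ge0$ with $\MA(v)=\mu$, $L(\theta_v)\le K$ and $\|v\|_{L^p(m)}\le K$.
\end{lem}

\begin{proof}
By \cite{EGZ}, the equation $\MA(v)=\mu$ has a bounded solution. Normalize it by $M(v)=0$. Let $B$ be as in Theorem \ref{conc} and set $\gamma'=\gamma/2B\le\gamma$. Then
\begin{equation}\label{vtail}
\mu(\gamma'|v|\ge t)\le2e^{-2t},
\end{equation}
and so $Z:=\int e^{-\gamma'v}d\mu\le3$. The measure $\mu':=e^{-\gamma'v}\mu/Z$ satisfies $\Ric\mu'\ge\gamma'\theta_v$. Thus $(\theta_v,\mu',\gamma')$ is a Fano triple. Its Monge--Amp\`ere measure is $\mu$, and its Ricci potential is $\rho'=-\gamma'v-\log Z$. By \eqref{vtail}, $\|\rho'_-\|_{L^{n+1}(\mu)}\le C_n$.

Apply Theorem \ref{conc} to this triple, with the pair $(\infty,n+1)$. By \eqref{Lfano}, $L(\theta_v)\le C_n/\gamma'$. The function $-v$ is $\theta_v$-psh, and its quantile with respect to $\mu$ is at most $C_n/\gamma'$ by \eqref{vtail}. So part (i) gives $\inf v\ge-C_n/\gamma'$. Part (i) for the original triple gives $\|v_+\|_{L^p(m)}\le B/\gamma$. Now replace $v$ by $v-\inf v$.
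\end{proof}

By \eqref{upper}, $d_1(0,v)\le d_p(0,v)\le K$. By the triangle inequality, it is therefore enough to prove \eqref{main1} and \eqref{main2} for the pair $(v,\varphi)$ instead of $(0,\varphi)$. For \eqref{main1} this is Proposition \ref{general}, applied to $\theta_v$.

For \eqref{main2} we have $\varphi\ge0$, but $\varphi-v$ may be negative somewhere. Put
\[
M=M(\varphi)\ge0,\qquad\psi=P(\min(v,\varphi)),\qquad\delta=\MA(\psi)(\varphi<v),
\]
and note that $0\le\psi\le v$. We claim that
\begin{equation}\label{deltaM}
\delta M\le K_1,
\end{equation}
with $K_1$ of the same form as $K$.

Let $V=\int\theta^n$. Integration by parts shows that $I_j:=V^{-1}\int\psi\,\theta_\psi^j\wedge\theta^{n-j}$ decreases in $j$, so $I_j\le I_0=\int\psi\,dm\le K$. Since $\psi\ge0$, it also gives
\[
\int\varphi\,(\MA(\psi)-m)=V^{-1}\sum_{j=0}^{n-1}\int\psi\,(\theta_\varphi-\theta)\wedge\theta_\psi^j\wedge\theta^{n-1-j}\ge-nI_0.
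\]
Together with Theorem \ref{conc}(iii), this yields $\int\varphi\,\MA(\psi)\ge M-K$.

On the other hand, on $\{\varphi<v\}$ the measure $\MA(\psi)$ is carried by $\{\psi=\varphi\}$. On $\{\varphi\ge v\}$ it is carried by $\{\psi=v\}$, where it is at most $\mu$. By Theorem \ref{conc}(ii),
\[
\int\varphi\,\MA(\psi)\le I_n+(1-\delta)M+\int(\varphi-M)_+\,d\mu\le(1-\delta)M+K.
\]
Comparing the two bounds proves \eqref{deltaM}.

If $M\le2K_1$, then $d_p(0,\varphi)\le K$ by \eqref{upper} and Theorem \ref{conc}(i), and we are done. So assume $M>2K_1$, whence $\delta\le1/2$. Let $\nu$ be the DH measure of $(v,\varphi)$, and let $Q$ and $\Phi$ be as in Theorem \ref{concave}, so that $Q\le\Phi\le Q+K$. Apply Lemma \ref{dh} to $\theta_v$ and $\varphi-v$:
\begin{itemize}
\item By (a), $\nu(]-\infty,0[)\le\delta$. Hence $\{\Phi\ge0\}=[0,y_1]$ with $y_1^n\ge1-\delta$.
\item By (b), $\|Q_+\|_{L^1(\tau)}\le\int(\varphi-v)_+\,d\mu\le M+K$. Hence $\delta\|\Phi_+\|_{L^1(\tau)}\le K$.
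\item By (c) with $w=t-v$, $\nu(]-\infty,-t[)\le m(v>t)$. Hence $\|Q_-\|_{L^p(\tau)}\le K$.
\end{itemize}
Berwald's inequality \eqref{berwald}, rescaled to $[0,y_1]$, now gives
\[
\|\Phi_+\|_{L^p(\tau)}\le a_{n,p}\,y_1^{n/p-n}\|\Phi_+\|_{L^1(\tau)}\le a_{n,p}(1+2\delta)\|\Phi_+\|_{L^1(\tau)}\le a_{n,p}d_1(v,\varphi)+K.
\]
Since $d_p(v,\varphi)\le\|\Phi_+\|_{L^p(\tau)}+\|Q_-\|_{L^p(\tau)}$, this proves \eqref{main2}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{harnack}]
The first inequality follows from parts (i) and (iii) of Theorem \ref{conc}, applied to $\varphi=-u$ with $p=\infty$.

For the second, $\rho_{u_t,t}=0$. So \eqref{main2}, applied to $u_t-\sup u_t$ with $p=\infty$, gives
\[
\sup u_t-\inf u_t\le(n+1)(\sup u_t-E(u_t))+C_n/t.
\]
The solution $u_t$ minimizes the twisted Ding functional $-E(u)-t^{-1}\log\int e^{-tu}dV$ \cite{BBEGZ}. This functional equals $-E(u_t)$ at $u_t$ and vanishes at $0$. Hence $E(u_t)\ge0$.
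\end{proof}

\begin{proof}[Proof of Corollary \ref{rays}]
Let $v_{j,t}$ be the geodesics. They have constant $d_p$-speed for every finite $p$, hence also for $p=\infty$. By Theorem \ref{main},
\[
d_p(v_{j,t},0)=t\,\frac{d_p(u_j,0)}{d_1(u_j,0)}\le t\,(A_{n,p}+o(1)),
\]
with $a_{n,p}$ in place of $A_{n,p}$ if $u_j\le0$. The case $p=\infty$ shows that $v_t$ is bounded and that the DH measures of $(0,v_{j,t})$ have uniformly bounded supports. By \eqref{DH} with $p=1$, these measures converge weakly to the DH measure of $(0,v_t)$. The inequality thus passes to the limit for finite $p$. Finally, let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{J}]
Apply Theorem \ref{concave} to $(0,u)$ and subtract from $\Phi$ its $\tau$-mean. Since $\int Q\,d\tau=E(u)=0$, we still have $|\Phi-Q|\le C$. Hence $\Phi(0)\ge\sup u-C\ge J(u)-C$.

The barycenter of $\tau$ is $y_0=n/(n+1)$, so $\Phi(y_0)\ge0$ by Jensen's inequality. By concavity, $\Phi(y)\ge\Phi(0)(1-y/y_0)$ on $[0,y_0]$. Therefore
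\[
d_1(u,0)+C\ge\|\Phi\|_{L^1(\tau)}=2\|\Phi_+\|_{L^1(\tau)}\ge\frac{2y_0^n}{n+1}\,\Phi(0).\qedhere
\]
\end{proof}

\section{Optimality and comparison with the Sobolev inequality}\label{sec:opt}

It remains to prove the last part of Theorem \ref{main}. Let $X=\mathbb P^n$ and let $\omega\in c_1(X)$ be the Fubini--Study form, so that $dV=\MA(0)$. On $\C^n$ it has potential $(n+1)f_0(t)$, where $t=\log|z|^2$ and $f_0(t)=\log(1+e^t)$.

Given a smooth, convex, non-increasing function $g\ge0$ on $[0,1]$, let $f$ be the Legendre transform of
\[
y\log y+(1-y)\log(1-y)+g(y).
\]
Then $u:=(n+1)(f-f_0)\le0$ is a K\"ahler potential. Toric geodesics are affine after Legendre transformation \cite{Gu}, so
\begin{equation}\label{toric}
d_p(u+(n+1)s,0)=(n+1)\|g-s\|_{L^p(\tau)}\qquad(s\in\R).
\end{equation}

\subsection{The constants}

The choice $g=T(1-y)$ gives
\[
u_T=(n+1)\log\frac{e^{-T}+|z|^2}{1+|z|^2}.
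\]
This is the potential of a K\"ahler--Einstein metric, so $\rho_{u_T,1}=0$. Letting $T\to\infty$ in \eqref{toric}, with $s$ proportional to $T$, shows that $A_{n,p}$ cannot be lowered. The case $s=0$ does the same for $a_{n,p}$.

The same potentials work for any fixed $\gamma>n/(n+1)$. Indeed, $\MA(u_T)=e^{-T-u_T}dV$ and $-u_T\le(n+1)T$. Moreover,
\[
\int e^{-\gamma u_T}dV\le C\int_{\C^n}(e^{-T}+|z|^2)^{-\gamma(n+1)}=C'e^{T(\gamma(n+1)-n)}.
\]
Together these give $e^{-\rho_{u_T,\gamma}}\le C'$, uniformly in $T$.

\subsection{The range of exponents}

Set $y=f'(t)$ and $y_0=f_0'(t)$. The radial measures $\MA(u)$ and $dV$ correspond to $d(y^n)$ and $d(y_0^n)$, respectively, and
\[
t=\log\frac{y_0}{1-y_0}=\log\frac y{1-y}+g'(y).
\]
It follows that $y_0\le y\le e^{|g'(y)|}y_0$ and $dy/dt\le y(1-y)$. Hence $\MA(u)\le e^{n|g'(y)|}dV$. The Moser--Trudinger inequality \cite{DT} gives $\log\int e^{-u}dV\le-E(u)=d_1(u,0)$. Since $u\le0$, we conclude that for all $\gamma\in\,]0,1]$
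\[
\|(\rho_{u,\gamma})_-\|_{L^q(\MA(u))}\le n\|g'\|_{L^q(\tau)}+(n+1)\|g\|_{L^1(\tau)}.
\]
In view of \eqref{toric}, a reverse H\"older inequality thus implies a Sobolev bound for the radial functions $g(|x|)$ on the unit ball of $\R^n$.

If $1/q>1/p+1/n$, take $g=(y+\epsilon)^{-\alpha}$ with $n/p<\alpha<n/q-1$. If $(p,q)=(\infty,n)$ and $n\ge2$, take $g=\log\log(10/(y+\epsilon))$. In both cases $\|g'\|_{L^q(\tau)}$ and $\|g\|_{L^1(\tau)}$ stay bounded as $\epsilon\to0$, whereas $\|g\|_{L^p(\tau)}\to\infty$. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{BBEGZ}

\bibitem[BM]{BM} S. Bando, T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Be]{Be} R. J. Berman, \emph{Reverse H\"older inequalities on the space of K\"ahler metrics of a Fano variety and effective openness}, Math. Z. 311 (2025). Numbering as in arXiv:2309.16278.

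\bibitem[BBEGZ]{BBEGZ} R. J. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[Bn1]{Bn1} B. Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).

\bibitem[Bn2]{Bn2} B. Berndtsson, \emph{Probability measures related to geodesics in the space of K\"ahler metrics}, arXiv:0907.1806.

\bibitem[Bw]{Bw} L. Berwald, \emph{Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen}, Acta Math. 79 (1947).

\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

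\bibitem[DZZ]{DZZ} Q.-T. Dang, L. Zhang, B. Zhou, \emph{Uniform estimates for complex Monge--Amp\`ere equations: big cohomology classes}, arXiv:2608.19600.

\bibitem[Da1]{Da} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).

\bibitem[Da2]{Da2} T. Darvas, \emph{A decade of metric geometry in the space of K\"ahler metrics}, arXiv:2604.18981.

\bibitem[DDL1]{DDL1} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge--Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021).

\bibitem[DDL2]{DDL2} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\bibitem[DGS]{DGS} T. Darvas, E. George, K. Smith, \emph{Optimal asymptotic of the $J$ functional with respect to the $d_1$ metric}, Selecta Math. 28 (2022).

\bibitem[DH]{DH} T. Darvas, W. He, \emph{Geodesic rays and K\"ahler--Ricci trajectories on Fano manifolds}, Trans. Amer. Math. Soc. 369 (2017).

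\bibitem[DG]{DG} E. Di Nezza, V. Guedj, \emph{Geometry and topology of the space of K\"ahler metrics on singular varieties}, Compos. Math. 154 (2018).

\bibitem[DGL]{DGL} E. Di Nezza, V. Guedj, C. H. Lu, \emph{Finite entropy vs finite energy}, Comment. Math. Helv. 96 (2021).

\bibitem[DL]{DL} E. Di Nezza, C. H. Lu, \emph{$L^p$ metric geometry of big and nef cohomology classes}, Acta Math. Vietnam. 45 (2020).

\bibitem[DT]{DT} W. Ding, G. Tian, \emph{The generalized Moser--Trudinger inequality}, in Nonlinear analysis and microlocal analysis, World Scientific (1992).

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem[Gu]{Gu} V. Guedj, \emph{The metric completion of the Riemannian space of K\"ahler metrics}, arXiv:1401.7857.

\bibitem[GL]{GL} V. Guedj, C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds}, J. Eur. Math. Soc. 27 (2025).

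\bibitem[GPT]{GPT} B. Guo, D. H. Phong, F. Tong, \emph{On $L^\infty$ estimates for complex Monge--Amp\`ere equations}, Ann. of Math. 198 (2023).

\bibitem[GSS]{GSS} B. Guo, J. Song, J. Sturm, \emph{Ricci entropy, RCD structures and K\"ahler spaces}, arXiv:2609.28986.

\bibitem[Kl]{Kl} N. Klemyatin, \emph{A priori estimates for parabolic Monge--Amp\`ere equations on Fano manifolds}, arXiv:2612.05726.

\bibitem[Ko]{Ko} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem[Mu]{Mu} D. Murawski, \emph{Comparing moments of real log-concave random variables}, arXiv:2211.05210.

\bibitem[Ru]{Ru} Y. A. Rubinstein, \emph{On the construction of Nadel multiplier ideal sheaves and the limiting behavior of the Ricci flow}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[Si]{Si} Y.-T. Siu, \emph{The existence of K\"ahler--Einstein metrics on manifolds with positive anticanonical line bundle and a suitable finite symmetry group}, Ann. of Math. 127 (1988).

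\bibitem[Ti]{Ti} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem[Zh]{Zh} K. Zhang, \emph{Valuative invariants with higher moments}, J. Geom. Anal. 32 (2022).

\end{thebibliography}

\end{document}
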